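\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qtn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}{Definition}
\newcommand{\gt}{\mathfrak}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\gS}{{\mathcal S}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\esi}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{tr.deg}
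\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Commutative subalgebras of $\U(\g)$ associated with reducible subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\h$ be a reductive subalgebra of a reductive Lie algebra $\g$. A Poisson-commutative subalgebra of $\gS(\g)^\h$ has transcendence degree at most $\bb(\g)-\bb(\h)+\rk\h$, where $\bb$ is the dimension of a Borel subalgebra. This value is known to occur for special $\h$, such as Levi and symmetric subalgebras. We show that no such structure is needed. The bound is attained, even by a commutative subalgebra of $\U(\g)^\h$, for every semisimple $\h\subset\gl_n$ regarded as a subalgebra of $\g=\gl_{n+1}$, and for every simple $\h\subset\g=\sll_n$ that acts reducibly on $\C^n$. For arbitrary $\g$ and semisimple $\h$, it is attained whenever the group of $\h$ acts generically freely on the dual of an Abelian subalgebra consisting of nilpotent elements.
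\end{abstract}

\tableofcontents

\section*{Introduction}

We work over $\C$ unless another field is named. The enveloping algebra $\U(\q)$ of a finite-dimensional Lie algebra $\q$ has the standard filtration $\{\U_m(\q)\}$. Its graded algebra is $\gS(\q)=\C[\q^*]$ with the Lie--Poisson bracket. A commutative subalgebra $C\subset\U(\q)$ therefore has a classical limit $\gr C$, which is Poisson-commutative and has the same transcendence degree (Lemma~\ref{growth}).

For a reductive $\g$, put $\bb(\g)=(\dim\g+\rk\g)/2$. Let $\h\subset\g$ be the Lie algebra of a connected reductive subgroup. Molev and Yakimova \cite[Prop.\,1.1]{MY} showed that any Poisson-commutative subalgebra $A\subset\gS(\g)^\h$ satisfies
\begin{equation}\label{bound}
 \trdeg A\le\bb(\g,\h):=\bb(\g)-\bb(\h)+\rk\h .
\end{equation}
We call the pair $(\g,\h)$ \emph{integrable} if $\U(\g)^\h$ contains a commutative subalgebra of transcendence degree $\bb(\g,\h)$. In that case \eqref{bound} is sharp as well. Deciding which pairs are integrable is an algebraic form of the ``missing label problem'' for the restriction $\g\downarrow\h$. Its classical version is closely tied to the Mishchenko--Fomenko conjecture on polynomial integrals of geodesic flows on homogeneous spaces, see \cite{BJ}.

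\begin{ex}\label{known}
The main known sources of equality in \eqref{bound} are the following.
\begin{itemize}
\item[(1)] If $\h$ is zero or a Levi subalgebra, then the argument shift method applies \cite{MF,B91}. The resulting algebras lift to $\U(\g)$ \cite{R06,FFT}.
\item[(2)] If $\h$ is a symmetric subalgebra, then Panyushev and Yakimova \cite{PY} attain the bound by means of a pencil of Poisson brackets. They later treated many automorphisms of higher order \cite{PY2}.
\item[(3)] These constructions can be combined along a chain of subalgebras, following Thimm \cite{T81}.
\end{itemize}
All of them rest on gradings, so $\h$ has to sit in $\g$ in a very special way. They give nothing, for instance, if $\h=\sll_2$ acts on the tautological module of $\g$ through a large symmetric power.
\end{ex}

In this paper $\h$ is an arbitrary semisimple Lie algebra, and the representation through which it embeds into $\g$ is almost unrestricted. Let $H$ be the connected group of $\h$. We prove the following.

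\begin{itemize}
\item For \emph{every} semisimple $\h\subset\gl_n$, the pair $(\gl_{n+1},\h)$ is integrable, see Theorem~\ref{main1}.
\item Let $\g$ be any reductive Lie algebra. If $H$ normalises an Abelian subalgebra $\ut$ of nilpotent elements and acts generically freely on $\ut^*$, then $(\g,\h)$ is integrable, see Theorem~\ref{main2}.
\item For \emph{every} simple $\h\subset\sll_n$ that acts reducibly on $\C^n$, the pair $(\sll_n,\h)$ is integrable, see Theorem~\ref{main3}.
\end{itemize}

The idea is to begin with commuting \emph{covariants} of $H$ rather than with invariants. We look for an $H$-stable commutative subalgebra $P\subset\U(\g)$ of transcendence degree $\bb(\g)$ on whose spectrum $H$ acts locally freely. Passing to $P^H$ loses $\dim\h$ generators. On the other hand, $\h$ and a copy of the adjoint module in $P$ give a homomorphism from the Takiff algebra $\h\ltimes\h^{\sf ab}$. This is the $\mathbb Z_2$-contraction attached to $(\h\oplus\h,\h)$. The algebra of \cite{PY} for that single symmetric pair then supplies the $\bb(\h)$ generators that are missing.

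Several ingredients are borrowed. The quantum Hamiltonians come from the Feigin--Frenkel centre, as in \cite{R06,FFT}. Using an Abelian subalgebra as a ring of scalars is the device behind Sadetov's theorem \cite{S04} and its quantum version \cite{Y21}. Limits of commutative subalgebras were introduced by Vinberg \cite{V91}. The covariants of Section~\ref{s:krylov} are classical, and the last of them is Dixmier's semi-invariant \cite{D76}.

Our results do not settle the problem for all pairs. Irreducible subalgebras of $\sll_n$ are not covered. Also, our operators are not self-adjoint for a compact real form, so we do not prove the Mishchenko--Fomenko conjecture for compact homogeneous spaces.

Section~\ref{s:frame} contains the general construction, and Sections~\ref{s:krylov}--\ref{s:red} contain the three theorems. In Section~\ref{s:further}, we give an application to geodesic flows and discuss what remains open. The Appendix deals with limits of commutative subalgebras. Our reference for invariant theory is \cite{VP}.

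\section{Preliminaries on commutative subalgebras and covariants}

\subsection{Transcendence degrees}
In this subsection, $\q$ is a finite-dimensional Lie algebra over any field of characteristic zero. The first lemma is standard.

\begin{lm}\label{growth}
Let $C\subset\U(\q)$ be a commutative subalgebra and $r=\trdeg\gr C$. Then $\trdeg C=r$, and for large $m$ the number $\dim(C\cap\U_m(\q))$ lies between two positive multiples of $m^r$.
\end{lm}
\begin{proof}
Elements of $C$ with algebraically independent symbols are algebraically independent, so $\trdeg C\ge r$. Any $k$ algebraically independent elements of $C$ give a lower bound $cm^k$ for the dimension. It therefore suffices to prove the upper bound.

Fix a monomial order on $\gS(\q)$. The dimension equals the number of leading monomials of the elements of $\gr C$ of degree at most $m$. Polynomials whose leading monomials have linearly independent exponent vectors are algebraically independent. Hence all these vectors lie in one subspace of dimension at most $r$. Such a subspace has $O(m^r)$ integral points with coordinates in $[0,m]$.
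\end{proof}

\begin{lm}\label{smash}
Let $P\subset\U(\q)$ be a commutative subalgebra normalised by $x_1,\dots,x_k\in\q$. Suppose that the derivations $\ad x_i$ of $\Frac P$ are linearly independent over $\Frac P$. Then the monomials $x^\alpha=x_1^{\alpha_1}\cdots x_k^{\alpha_k}$ are left linearly independent over $P$.
\end{lm}
\begin{proof}
Suppose that $\sum p_\alpha x^\alpha=0$, and let $d$ be the largest $|\alpha|$ with $p_\alpha\ne0$. Take successive commutators with $q_1,\dots,q_d\in P$. The result says that the full polarisation of the form $\sum_{|\alpha|=d}p_\alpha z^\alpha$ vanishes at the $d$ vectors $([x_1,q_j],\dots,[x_k,q_j])$. Vectors of this shape span $(\Frac P)^k$. Hence the form is zero, a contradiction.
\end{proof}

\subsection{Shifts of argument}
Let $\h$ be reductive, and let $F_1,\dots,F_l$ be homogeneous free generators of $\gS(\h)^\h$. Their degrees $d_i$ add up to $\bb(\h)$. By \cite{MF},
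\begin{equation}\label{mf}
\text{the $\partial_\mu^jF_i$ with $0\le j<d_i$ are algebraically independent}
\end{equation}
for every regular semisimple $\mu\in\h^*$. Write $\h[\esi]=\h\oplus\h\esi$, where $\esi^2=0$, for the Takiff algebra.

\begin{lm}[cf.\ \cite{R06,FFT}]\label{ff}
Let $1\le i\le l$ and $0\le j<d_i$.
\begin{itemize}
\item[\sf(i)] There are pairwise commuting $\h$-invariants $A_{ij}\in\U(\h)\otimes\C[\h^*]$ such that $A_{ij}(\mu)$ has the symbol $\partial^j_\mu F_i/j!$ for regular semisimple $\mu$.
\item[\sf(ii)] There are pairwise commuting $\h$-invariants $T_{ij}\in\U(\h[\esi])$ such that $T_{ij}$ is homogeneous of degree $j$ in $\esi$, and its symbol is the function $(\eta,\mu)\mapsto\partial^j_\mu F_i(\eta)/j!$ on $\h^*\oplus(\h\esi)^*$.
\end{itemize}
\end{lm}
\begin{proof}
By the Feigin--Frenkel theorem \cite{FF}, there is a commutative subalgebra $\gt z\subset\U(t^{-1}\h[t^{-1}])^\h$ that is stable under $\partial_t$ and contains elements $S_i$ of the following kind. Each $S_i$ is homogeneous of degree $-d_i$ in $t$, and its symbol is $F_i$ with every $x\in\h$ replaced by $xt^{-1}$.

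For $u\ne0$, consider the $\h$-equivariant homomorphism $\rho_u$ given by
\[
xt^{-r}\mapsto u^{-r}x\otimes1+\delta_{r,1}\,1\otimes x \ \text{ in {\sf(i)}},\qquad
xt^{-r}\mapsto u^{-r}x+ru^{-r-1}x\esi \ \text{ in {\sf(ii)}}.
\]
In both cases $\rho_u(\partial_tS)=\partial_u\rho_u(S)$. Hence all coefficients of the Laurent polynomial $\rho_u(S_i)$ belong to the commutative algebra $\rho_1(\gt z)$. Take the coefficient of $u^{-d_i+j}$ in {\sf(i)} and that of $u^{-d_i-j}$ in {\sf(ii)}.
\end{proof}

\subsection{Chains and symmetric pairs}

\begin{lm}\label{chain}
\begin{itemize}
\item[\sf(i)] A direct sum of integrable pairs is integrable.
\item[\sf(ii)] If $\gt c$ is Abelian, then each of the pairs $(\g\oplus\gt c,\h)$ and $(\g\oplus\gt c,\h\oplus\gt c)$ is integrable if and only if $(\g,\h)$ is.
\item[\sf(iii)] If $(\g,\gt k)$ and $(\gt k,\h)$ are integrable, then so is $(\g,\h)$.
\end{itemize}
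\end{lm}
\begin{proof}
Part {\sf(i)} and the ``if'' part of {\sf(ii)} are clear. For the converse, adjoin $\gt c$ to the given algebra and choose $\bb(\g,\h)$ elements that are algebraically independent over $\gS(\gt c)$. They stay independent after evaluation at a point of $\gt c^*$ outside countably many hypersurfaces.

{\sf(iii)} The given algebras $C_1\subset\U(\g)^{\gt k}$ and $C_2\subset\U(\gt k)^\h$ commute. At a generic $\xi\in\g^*$, the differentials of $\gr C_1$ and $\gr C_2$ span subspaces of dimensions $\bb(\g,\gt k)$ and $\bb(\gt k,\h)$. The second subspace lies in $\gt k$. The first meets $\gt k$ inside the stabiliser of $\xi|_{\gt k}$, which has dimension $\rk\gt k$. So their sum has dimension at least $\bb(\g,\gt k)+\bb(\gt k,\h)-\rk\gt k=\bb(\g,\h)$.
\end{proof}

In particular, for semisimple $\h$ it does not matter whether we use $\gl_n$ or $\sll_n$. Three families of symmetric pairs will be needed for the boundary cases of our theorems.

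\begin{lm}\label{sym}
The pairs $(\sll_{a+b},\gt s(\gl_a\oplus\gl_b))$, $(\sll_{2m},\gt{sp}_{2m})$ and $(\sll_m\oplus\sll_m,\sll_m)$ are integrable.
\end{lm}
\begin{proof}
Let $\g=\g_0\oplus\g_1$ be the decomposition defined by the involution $\sigma$. By \cite[Theorems 2.7 and 3.2]{PY}, the bi-homogeneous components of the elements of $\gS(\g)^\g$ generate an algebra of transcendence degree $\bb(\g,\g_0)$. (For $\g=\sll_2$ this is obvious.)

For the first two families, take the one-site cyclotomic Gaudin algebra of Vicedo and Young \cite[Section 2]{VY}. It is a commutative subalgebra of $\U(\g)^{\g_0}$. For each basic invariant $F$ and generic $u\in\C$, it contains an element whose symbol is obtained from $F$ by the substitution
\[
x\mapsto \frac{x}{u-1}+\frac{\sigma(x)}{u+1}=\frac{2(ux_0+x_1)}{u^2-1},\qquad x=x_0+x_1,\quad x_i\in\g_i .
\]
Varying $u$, we find all components of $F$ in its classical limit. For the third family, the two-site Gaudin algebra of \cite{FFR} has the same property.
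\end{proof}

\subsection{Covariants}
An action is \emph{generically free} if all points of a dense open subset have trivial stabiliser. A \emph{covariant} of an $H$-variety $Y$ is an equivariant morphism from $Y$ to a finite-dimensional $H$-module.

\begin{lm}\label{cov}
Let a connected semisimple group $H$ act generically freely on an irreducible affine variety $Y$ with factorial coordinate ring. Then there is a dense open subset $Y^\circ\subset Y$ with the following property. For any $y\in Y^\circ$, any finite-dimensional $H$-module $M$ and any $m\in M$, some covariant $\nu:Y\to M$ satisfies $\nu(y)=m$.
\end{lm}
\begin{proof}
By Popov's criterion \cite{P70}, generic orbits of a semisimple group on a factorial affine variety are closed if the generic stabiliser is reductive. So there is a dense open subset $Y^\circ$ consisting of closed free orbits. For $y\in Y^\circ$, the map $hy\mapsto hm$ is an element of $(\C[Hy]\otimes M)^H$. It lifts to $(\C[Y]\otimes M)^H$, because $H$ is reductive.
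\end{proof}

\section{Constructing invariants from a frame algebra}\label{s:frame}

From now on, $\h\subset\g$ is semisimple and $H$ is a connected group with Lie algebra $\h$ acting on $\g$. We identify $\h^*$ with $\h$ via the Killing form $(\ ,\ )$ of $\h$.

\begin{df}
An $H$-stable commutative subalgebra $P\subset\U(\g)$ is a \emph{frame algebra} if $\trdeg P=\bb(\g)$ and $(P\otimes\h)^H$ contains $\dim\h$ elements that are linearly independent over $P$.
\end{df}

Since $H$ acts locally finitely, any frame algebra contains a finitely generated one. So assume that $P$ is finitely generated and put $Y=\Spec P$. The elements in the definition are then covariants $\phi_1,\dots,\phi_{\dim\h}:Y\to\h$.

\begin{lm}\label{locfree}
We have $\trdeg P^H=\bb(\g)-\dim\h$. A basis of $\h$ acts on $\Frac P$ by derivations that are linearly independent over $\Frac P$.
\end{lm}
\begin{proof}
The determinant $\delta$ of the $\phi_i$ is a nonzero element of $P^H$. If $\delta(y)\ne0$, then the stabiliser of $y$ fixes a basis of $\h$ and is therefore finite. This gives the second assertion. It also shows that all orbits in the affine variety $\{\delta\ne0\}$ have dimension $\dim\h$, and hence are closed in it. So the algebra of invariants $P^H[\delta^{-1}]$ of this variety has transcendence degree $\dim Y-\dim\h$.
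\end{proof}

\begin{thm}\label{frame}
If\/ $\U(\g)$ contains a frame algebra for $H$, then $(\g,\h)$ is integrable.
\end{thm}
\begin{proof}
A suitable linear combination $\phi$ of the $\phi_i$ takes a regular semisimple value at some point $y_0\in Y$. Since $P$ is commutative and $\phi$ is equivariant, the formulas
\[
\psi(x)=x,\qquad \psi(x\esi)=(x,\phi)\in P\qquad(x\in\h)
\]
define an $H$-equivariant homomorphism $\psi:\U(\h[\esi])\to\U(\g)$. Put
\begin{equation}\label{C}
C=\mathsf{alg}\langle\, P^H,\ \psi(T_{ij})\mid 1\le i\le l,\ 0\le j<d_i\,\rangle .
\end{equation}
The $\psi(T_{ij})$ are $H$-invariant and commute with each other by Lemma~\ref{ff}{\sf(ii)}. The algebra $P^H$ commutes with $\h$ and with $P$, and hence with the image of $\psi$. Thus $C$ is a commutative subalgebra of $\U(\g)^\h$.

Let $R$ be the algebra generated by $P$ and $\h$. By Lemmas~\ref{smash} and \ref{locfree}, it is a free left $P$-module on the ordered monomials in a basis of $\h$. Filter $R$ by giving degree $0$ to $P$ and degree $1$ to $\h$. The associated graded algebra is $P\otimes\gS(\h)=\C[Y\times\h^*]$.

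The element $T_{ij}$ is a combination of monomials with $j$ factors from $\h\esi$ and at most $d_i-j$ factors from $\h$. So the symbol of $\psi(T_{ij})$ for this filtration is
\[
(y,\eta)\mapsto\frac1{j!}\,\partial^j_{\phi(y)}F_i(\eta).
\]
By \eqref{mf}, the Jacobian matrix of these $\bb(\h)$ functions with respect to $\eta$ has full rank somewhere on $\{y_0\}\times\h^*$. Hence they are algebraically independent over $P$. It follows that the $\psi(T_{ij})$ are algebraically independent over $P^H$, and
\[
\trdeg C=\bb(\g)-\dim\h+\bb(\h)=\bb(\g,\h).\qedhere
\]
\end{proof}

\section{The pair $(\gl_{n+1},\h)$ is integrable whenever $\h\subset\gl_n$}\label{s:krylov}

Let $\dim V=n$ and $\g=\gl(V\oplus\C)$. Using the trace form, write the points of $\g^*$ as
\[
\xi=\begin{pmatrix}X&v\\ w&a\end{pmatrix},\qquad X\in\gl(V),\ v\in V,\ w\in V^*,\ a\in\C .
\]
The linear functions that depend only on $(X,v)$ form a subalgebra $\gt p\simeq\gl(V)\ltimes V^*$ of $\g$. For $1\le k\le n$, consider the $GL(V)$-covariant
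\[
\Delta_k=v\wedge Xv\wedge\dots\wedge X^{k-1}v\in{\textstyle\bigwedge^k}V .
\]
It has degree $\binom{k+1}2$, and its coordinates span a submodule $M_k\simeq(\bigwedge^kV)^*$ of $\gS(\gt p)$. Let $\varpi$ be the symmetrisation map. Define $P\subset\U(\g)$ as the subalgebra generated by $\varpi(M_1),\dots,\varpi(M_n)$ and the centre of $\U(\g)$. It is $GL(V)$-stable.

\begin{lm}\label{commute}
The algebra $P$ is commutative.
\end{lm}
\begin{proof}
By the first fundamental theorem for matrices and vectors \cite{Pr}, a covariant of $(X,v)$ with values in $\bigwedge^pV\otimes\bigwedge^qV$ is a combination, with invariant coefficients, of the tensors
\[
(X^{a_1}v\wedge\dots\wedge X^{a_p}v)\otimes(X^{b_1}v\wedge\dots\wedge X^{b_q}v).
\]
Such a tensor vanishes unless the $a_i$ are distinct and the $b_i$ are distinct. So a nonzero homogeneous covariant has degree at least $\binom{p+1}2+\binom{q+1}2$.

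Let $j\ge k$ and $d=\binom{j+1}2+\binom{k+1}2$. By Pieri's rule, every simple summand of $\bigwedge^jV\otimes\bigwedge^kV$ embeds into $\bigwedge^{j+i}V\otimes\bigwedge^{k-i}V$ for some $i\ge0$. Since
$\binom{j+i+1}2+\binom{k-i+1}2\ge d$,
no summand of $M_j\otimes M_k$ occurs in $\gS(\gt p)$ in degree less than $d$. But the commutator is an equivariant map $\varpi(M_j)\otimes\varpi(M_k)\to\U_{d-1}(\gt p)$. Hence it is zero.
\end{proof}

Let $N\subset GL_n$ be the upper unitriangular group, acting on the space $V^n$ of rows $(v_1,\dots,v_n)$ from the right. Put $Y=\Spec\C[V^n]^N$. The ring $\C[Y]$ is factorial and is generated by the coordinates of the $v_1\wedge\dots\wedge v_k$. After a choice of basis in $V$, the variety $Y$ contains $GL(V)/N$ as a dense open subset, so $\dim Y=\binom{n+1}2$.

The map $(X,v)\mapsto(v,Xv,\dots,X^{n-1}v)$ is dominant. It identifies $\C[Y]$ with the graded subalgebra of $\gS(\gt p)$ generated by the $M_k$. Thus $\C[Y]\subset\gr P$.

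\begin{lm}\label{trdegP}
We have $\trdeg P=\bb(\g)$.
\end{lm}
\begin{proof}
The characteristic polynomial of $\xi$ equals
\[
(z-a)\det(z-X)-w\,\mathrm{adj}(z-X)\,v .
\]
If $v$ is cyclic for $X$, then it takes every monic value of degree $n+1$ as $(w,a)$ varies. So the basic invariants of $\g$ are algebraically independent over $\C[Y]$, and
$\trdeg\gr P\ge\binom{n+1}2+n+1=\bb(\g)$.
The opposite inequality is \eqref{bound} with $\h=0$.
\end{proof}

Now let $H\subset SL(V)$ be connected and semisimple. We normalise the Dynkin index so that the adjoint module of a simple Lie algebra has index $2h^\vee$, where $h^\vee$ is the dual Coxeter number. Two facts can be read off from the tables in \cite{Dy}. A nontrivial module has dimension at least $h^\vee$, and its index is a positive integer. The simple modules of index $1$ are the tautological modules of $\sll_m$ and $\gt{sp}_{2m}$ and their duals.

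\begin{lm}\label{index}
If no simple ideal of $\h$ has index $1$ in $V$, then $H$ acts generically freely on $Y$.
\end{lm}
\begin{proof}
Let $\gt m$ be the orthogonal complement of $\h$ in $\gl(V)$, and let $S\subset H$ be a generic stabiliser in $\gt m$. By Panyushev's theorem \cite{P90}, the group $S$ is reductive, and a generic stabiliser for $N$ acting on $GL(V)/H$ is isomorphic to a maximal unipotent subgroup of $S$. The stabiliser in $H$ of a point $gN\in Y$ is $H\cap gNg^{-1}$. So it suffices to show that $\gt s=\mathrm{Lie}\,S$ is Abelian.

We use the trace argument of \cite{AVE}. Since $\gt s$ is a generic stabiliser, the $\gt s$-module $\gt m$ is the sum of $\h/\gt s$ and a trivial module. Suppose that $\gt s$ contains an $\sll_2$-triple with semisimple element $h$. Then
\[
2n\tr_V h^2=\tr_{\gl(V)}(\ad h)^2=2\tr_\h(\ad h)^2-\tr_{\gt s}(\ad h)^2<2\tr_\h(\ad h)^2 .
\]
Both $\tr_Vh^2$ and $\tr_\h(\ad h)^2$ are sums of nonnegative contributions from the simple ideals of $\h$. Hence some simple ideal has an index $i$ in $V$ with $ni<2h^\vee$. As $n\ge h^\vee$, we get $i=1$, contrary to the hypothesis.
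\end{proof}

\begin{thm}\label{main1}
For every semisimple subalgebra $\h\subset\gl(V)$, the pair $(\gl(V\oplus\C),\h)$ is integrable. If no simple ideal of $\h$ has index $1$ in $V$, then $P$ is a frame algebra for $H$.
\end{thm}
\begin{proof}
Suppose first that there is no ideal of index $1$. By Lemmas~\ref{cov} and \ref{index}, there are covariants $Y\to\h$ whose values at some point form a basis of $\h$. Passing to homogeneous components, we may assume that they are homogeneous elements of $(\gr P\otimes\h)^H$. They lift to $(P\otimes\h)^H$ by complete reducibility, and the determinant of the lifts has a nonzero symbol. By Lemmas~\ref{commute} and \ref{trdegP}, $P$ is a frame algebra, and Theorem~\ref{frame} applies.

Now suppose that $\h=\h_1\oplus\h_2$, where $\h_1$ is simple of index $1$. We argue by induction on $\dim V$, the case $V=0$ being trivial. Here $V=V_1\oplus V_2$, where $V_2=V^{\h_1}$ and $\h_1$ is $\sll(V_1)$ or $\gt{sp}(V_1)$. By Schur's lemma, $\h_2$ acts trivially on $V_1$. Therefore
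\[
\h_1\oplus\h_2\subset\gt k:=\gl(V_1)\oplus\gl(V_2\oplus\C)\subset\g .
\]
The pairs $(\g,\gt k)$ and $(\gl(V_1),\h_1)$ are integrable by Lemmas~\ref{chain}{\sf(ii)} and \ref{sym}. (If $\h_1=\sll(V_1)$, take the centre of $\U(\gl(V_1))$.) The pair $(\gl(V_2\oplus\C),\h_2)$ is integrable by induction. It remains to apply Lemma~\ref{chain}.
\end{proof}

\begin{ex}
(1) The theorem covers $\gt e_8\subset\gl_{249}$, the tensor product embedding $\sll_a\oplus\sll_b\subset\gl_{ab+1}$, and $\sll_2\subset\gl_{d+2}$ acting on $\gS^d\C^2\oplus\C$.

(2) Let $\h=\gt{so}_3$ and $V=\C^3\simeq\h$, so that $\bb(\gl_4,\h)=9$. One can take $\phi=v$ in \eqref{C}. With $\eta=\xi|_\h$, the nine classical Hamiltonians are the four basic invariants of $\gl_4$ together with
\[
(v,v),\quad(\Delta_2,\Delta_2),\quad\Delta_3,\quad(\eta,\eta),\quad(\eta,v).
\]
\end{ex}

\section{A generically free Abelian subalgebra yields a frame algebra}\label{s:abel}

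For a general $\g$, we have no explicit algebra like the one above. Instead, we start from linear covariants and complete them equivariantly.

\begin{thm}\label{main2}
Let $\g$ be reductive, and let $H$ be a connected semisimple subgroup of its adjoint group. Suppose that $\ut\subset\g$ is an $H$-stable Abelian subalgebra of nilpotent elements such that $H$ acts generically freely on $\ut^*$. Then $\gS(\ut)$ is contained in a frame algebra. In particular, $(\g,\h)$ is integrable.
\end{thm}
\begin{proof}
\emph{Step 1: a twisted form of $\g$.} Let $M$ be a second copy of $\ut^*$, which will serve as a space of parameters. Put
\[
E=\C(M),\qquad K=E^H,\qquad \g'=(\g\otimes E)^H,\qquad \ut'=(\ut\otimes E)^H .
\]
By Lemma~\ref{cov}, the Lie algebra $\g'$ contains an $E$-basis of $\g\otimes E$. The ordered monomials in this basis are $H$-invariant. Hence
\[
\g'\otimes_KE=\g\otimes E,\qquad \U(\g')=(\U(\g)\otimes E)^H,\qquad \U(\g')\otimes_KE=\U(\g)\otimes E .
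\]
In the same way, $\ut'\otimes_KE=\ut\otimes E$. The subalgebra $\ut'$ is Abelian, and its elements are $\ad$-nilpotent.

\emph{Step 2: a commutative family with parameters.} Choose a covariant $\mu:M\to\g^*$ that takes a regular semisimple value. Apply Lemma~\ref{ff}{\sf(i)} to $\g$. The $\bb(\g)$ elements $A_{ij}(\mu)$ commute and lie in $\U(\g')$. They are algebraically independent over $K$ by \eqref{mf}. By Proposition~\ref{limit}, the algebra $\U(\g')$ then has a commutative subalgebra that contains $\ut'$ and has transcendence degree at least $\bb(\g)$.

Choose $c_1,\dots,c_k$ in this subalgebra, with $k=\bb(\g)-\dim\ut$, that are algebraically independent over $\gS(\ut')$. They are then algebraically independent over $\gS(\ut)\otimes E$, and they commute with $\ut$. The least common denominator of the coefficients of $c_j$ is a semi-invariant of $H$, and hence an invariant. Multiplying by it, we may assume that
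\[
c_j\in\bigl(\U(\g)^\ut\otimes\C[M]\bigr)^H .
\]

\emph{Step 3: elimination of the parameters.} A covariant $\nu:\ut^*\to M$ has the comorphism $\nu^*:\C[M]\to\gS(\ut)$. Since $\gS(\ut)$ is central in $\U(\g)^\ut$, the rule $c\otimes f\mapsto c\,\nu^*(f)$ is an $H$-equivariant homomorphism
\[
\U(\g)^\ut\otimes\C[M]\to\U(\g)^\ut .
\]
Let $\tilde c_j$ be the image of $c_j$. Then $P=\mathsf{alg}\langle\gS(\ut),\tilde c_1,\dots,\tilde c_k\rangle$ is commutative and $H$-stable.

We choose $\nu$ so that the $\tilde c_j$ remain algebraically independent. Fix a basis of $\U(\g)$ as a free right $\gS(\ut)$-module. The coordinates of the monomials $c^\alpha$ in this basis are polynomial functions on $\ut^*\times M$. For each $d$, the monomials with $|\alpha|\le d$ are linearly independent over $\gS(\ut)\otimes\C[M]$. So their matrix of coordinates has a nonzero maximal minor $\delta_d$.

As $\C$ is uncountable, there is a point $(\chi,m)\in(\ut^*)^\circ\times M$ at which no $\delta_d$ vanishes. By Lemma~\ref{cov}, we can take $\nu$ with $\nu(\chi)=m$. The corresponding minor for the monomials $\tilde c^{\,\alpha}$ is the function $\chi'\mapsto\delta_d(\chi',\nu(\chi'))$, which is nonzero at $\chi$. Thus the $\tilde c_j$ are algebraically independent over $\gS(\ut)$, and $\trdeg P=\bb(\g)$.

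Finally, Lemma~\ref{cov} provides $\dim\h$ linearly independent elements of $(\gS(\ut)\otimes\h)^H$. So $P$ is a frame algebra, and Theorem~\ref{frame} applies.
\end{proof}

The dual of an $H$-module is its twist by a Chevalley involution. So one may check the hypothesis on $\ut$ in place of $\ut^*$.

\begin{cl}\label{stable}
\begin{itemize}
\item[\sf(i)] If $H\subset SO(V)$ acts generically freely on $V$, then the pair $(\gt{so}(V\oplus\C^2),\h)$ is integrable.
\item[\sf(ii)] Let $H$ be simply connected, and fix a generically free $H$-module $V_0$. For every orthogonal, resp.\ symplectic, $H$-module $V$, put $W=V\oplus V_0\oplus V_0^*\oplus\C^2$. Then $(\gt{so}(W),\h)$, resp.\ $(\gt{sp}(W),\h)$, is integrable.
\item[\sf(iii)] With the same $V_0$, the pair $(\g\oplus\gl(V_0\oplus\C),\h)$ is integrable for every embedding of $\h$ into a reductive $\g$.
\end{itemize}
\end{cl}
\begin{proof}
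In {\sf(i)}, take the nilradical $\ut\simeq V$ of the stabiliser of an isotropic line in $\C^2$. In {\sf(ii)}, the isotropic subspace $L=V_0\oplus\C$ gives $\ut=\bigwedge^2L$, resp.\ $\ut=\gS^2L$, and this module has $V_0$ as a summand. In {\sf(iii)}, take $\ut=\Hom(\C,V_0)$.
\end{proof}

\begin{ex}
Let $\h$ be a principal $\sll_2$ in the subalgebra $\gt e_6$ of a Levi subalgebra of $\g=\gt e_7$. The corresponding nilradical is Abelian, and as an $\h$-module it is $\gS^{16}\C^2\oplus\gS^8\C^2\oplus\C$. Here $H=PGL_2$ acts generically freely, so $(\gt e_7,\h)$ is integrable.
\end{ex}

\section{Reducible simple subalgebras of $\sll_n$ give integrable pairs}\label{s:red}

Let $V=V_1\oplus V_2$, and let $H\subset SL(V_1)\times SL(V_2)$ be connected and semisimple. Write $\bar H$ for its image in $PGL(V)$, and put $n_i=\dim V_i$.

\begin{lm}\label{hom}
Suppose that $\h$ acts faithfully on both $V_1$ and $V_2$. Then either $\bar H$ acts generically freely on $\Hom(V_1,V_2)$, or $\h$ maps isomorphically onto both $\sll(V_1)$ and $\sll(V_2)$.
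\end{lm}
\begin{proof}
Assume that the action is not generically free. Then the points with nontrivial stabiliser contain a dense open subset. Each such stabiliser has a nontrivial element that is unipotent or of finite order, and these elements form countably many conjugacy classes. Hence there is a non-scalar $g\in H$, unipotent or of finite order, such that $H\cdot\Hom_g(V_1,V_2)$ is dense. Here $\Hom_g$ denotes the maps commuting with $g$.

Let $o$ be the rank of $\Ad g-1$ on $\h$, and let $o_i$ be its rank on $\gl(V_i)$. By faithfulness, $o_i\ge o$. Since $o$ is the dimension of the conjugacy class of $g$ in $H$, density gives
\begin{equation}\label{dense}
n_1n_2\le o+\dim\Hom_g(V_1,V_2).
\end{equation}
If $o=0$, then $g$ commutes with all of $\Hom(V_1,V_2)$ and is scalar. So $o>0$.

We have $\dim\Hom_g(V_1,V_2)=\sum_s a_sb_s$. For semisimple $g$, the numbers $a_s$ and $b_s$ are the multiplicities of its eigenvalues on $V_1$ and $V_2$. For unipotent $g$, they are the column lengths of its two Jordan diagrams. In both cases $\sum a_s^2=n_1^2-o_1$ and $\sum b_s^2=n_2^2-o_2$. Therefore
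\[
\dim\Hom_g(V_1,V_2)\le\sqrt{(n_1^2-o_1)(n_2^2-o_2)}\le n_1n_2-\sqrt{o_1o_2}.
\]
The first step is the Cauchy--Schwarz inequality, and the second follows from $n_1^2o_2+n_2^2o_1\ge2n_1n_2\sqrt{o_1o_2}$. Comparing with \eqref{dense}, we get $o_1=o_2=o$.

Thus $g$ acts trivially on an $H$-stable complement of $\h$ in $\gl(V_i)$. Since $g$ is not central, the kernel of $H$ on this complement contains a simple factor of $H$. The Lie algebra of that factor is an ideal of $\gl(V_i)$, and so it equals $\sll(V_i)$. Hence $\h\simeq\sll(V_i)$ for $i=1,2$.
\end{proof}

\begin{prop}\label{twofaithful}
If a semisimple $\h$ acts faithfully on both $V_1$ and $V_2$, then the pair $(\gl(V_1\oplus V_2),\h)$ is integrable.
\end{prop}
\begin{proof}
The subalgebra $\ut=\Hom(V_2,V_1)$ is Abelian and consists of nilpotent elements, and $\ut^*\simeq\Hom(V_1,V_2)$. In the first case of Lemma~\ref{hom}, we apply Theorem~\ref{main2}. In the second case, $\h$ is the graph of an isomorphism $\sll(V_1)\to\sll(V_2)$. We then apply Lemmas~\ref{chain} and \ref{sym} to the chain
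\[
\h\subset\gl(V_1)\oplus\gl(V_2)\subset\gl(V).\qedhere
\]
\end{proof}

\begin{thm}\label{main3}
Let $\h\subset\sll(V)$ be a simple subalgebra such that the $\h$-module $V$ is reducible. Then $(\sll(V),\h)$ is integrable. In particular, $\gS(\sll(V))^\h$ contains a Poisson-commutative subalgebra that attains the bound \eqref{bound}.
\end{thm}
\begin{proof}
If $V$ has a trivial summand, use Theorem~\ref{main1}. Otherwise, $\h$ acts faithfully on both terms of any nontrivial decomposition $V=V_1\oplus V_2$, and Proposition~\ref{twofaithful} applies. Lemma~\ref{chain}{\sf(ii)} allows us to replace $\gl(V)$ with $\sll(V)$. The last assertion follows from Lemma~\ref{growth}.
\end{proof}

\section{An application and further questions}\label{s:further}

\subsection{Geodesic flows}
Let $G=GL_{n+1}(\mathbb R)$, and let $H\subset SL_n(\mathbb R)$ be a connected semisimple subgroup. The trace form defines a $G$-invariant pseudo-Riemannian metric on $G/H$, called the \emph{normal} metric. We keep the notation of Section~\ref{s:krylov} for the complexified objects.

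\begin{prop}
Suppose that no simple ideal of $\h$ has index $1$ in $\C^n$. Then the geodesic flow of the normal metric on $G/H$ is Liouville integrable by means of real integrals that are polynomial in the momenta.
\end{prop}
\begin{proof}
Let $\h^\perp\subset\g^*$ be the annihilator of $\h$. We claim that the map $\h^\perp\to Y\times\Spec\gS(\g)^\g$ is dominant. Let $\gt b$ and $\gt n$ be the algebras of upper triangular and strictly upper triangular matrices, and let $f$ be the matrix with units on the subdiagonal. The pairs $(X,v)$ lying over $gN\in Y$ are those in which $v$ is the first column of $g$ and $X\in g(f+\gt b)g^{-1}$.

For generic $g$, Lemma~\ref{index} gives $\h\cap g\gt ng^{-1}=0$. Equivalently, $g\gt bg^{-1}$ maps onto $\h^*$. So we can choose $X$ orthogonal to $\h$. As in Lemma~\ref{trdegP}, the entries $(w,a)$ can then be chosen to give any characteristic polynomial. This proves the claim.

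Generic $H$-orbits in $Y$ are closed and free. Hence the Poisson-commutative algebra $\C[Y]^H\cdot\gS(\g)^\g$ has transcendence degree $\bb(\g)-\dim\h$, and by the claim so does its restriction to $\h^\perp$. It is defined over $\mathbb R$. We obtain this many independent commuting $G$-invariant functions on $T^*(G/H)$, and we can include the geodesic Hamiltonian among them.

The claim also shows that the moment map of $G$ is dominant. The pull-backs of the functions \eqref{mf} for $\g$, with a real $\mu$, commute with each other and with all $G$-invariant functions. Their restrictions to a generic $G$-orbit have $\bb(\g)-\rk\g$ independent differentials. In total, we have $2\bb(\g)-\rk\g-\dim\h=\dim G/H$ independent commuting integrals.
\end{proof}

\subsection{What remains open}
By Theorem~\ref{main3}, the simple subalgebras of $\sll_n$ for which integrability is undecided are all irreducible. For these, Theorem~\ref{main1} gives a solution in $\gl_{n+1}$. However, the spaces $M_k$ have nonzero weights of the same sign for the centre of $\gl_n$, and we see no way to descend to $\U(\gl_n)$.

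\begin{qtn}
Is $(\sll_n,\h)$ integrable for a principal subalgebra $\h\simeq\sll_2$ and every $n$?
\end{qtn}

The same weights show that the elements of $\varpi(M_k)$ act nilpotently on finite-dimensional modules. So our algebras should not be expected to separate branching multiplicities by their eigenvalues, as was conjectured in \cite{PY} for symmetric pairs.

\begin{qtn}
For which pairs can the bound \eqref{bound} be attained by polynomials that are real on a compact form of $\g$?
\end{qtn}

\appendix
\section{On limits of commutative subalgebras}

Here $\q$ is a finite-dimensional Lie algebra over a field $K$ of characteristic zero. It is essential for Theorem~\ref{main2} that $K$ need not be algebraically closed. The argument below is a version of Borel's fixed point theorem.

\begin{prop}\label{limit}
Let $\ut\subset\q$ be an Abelian subalgebra of $\ad$-nilpotent elements, and let $C\subset\U(\q)$ be a commutative subalgebra. Then $\U(\q)$ has a commutative subalgebra that contains $\ut$ and has transcendence degree at least $\trdeg C$.
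\end{prop}
\begin{proof}
We adjoin the elements of a basis of $\ut$ one at a time. So suppose that $C$ contains a subspace $\ut_0\subset\ut$, and take $x\in\ut$.

The map $g_s=\exp(s\ad x)$ is an automorphism of $\U(\q)[s]$ that preserves each $\U_m(\q)[s]$ and fixes $\ut_0$. Put $\tilde C=K[s]\cdot g_s(C)$. Let $C'$ consist of $0$ and the leading coefficients, with respect to $s$, of the elements of $\tilde C$. Since $\tilde C$ is a commutative $K[s]$-algebra and $\U(\q)$ has no zero divisors, $C'$ is a commutative subalgebra of $\U(\q)$. It contains $\ut_0$.

The $K[s]$-module generated by $g_s(C\cap\U_m(\q))$ is free of rank $\dim(C\cap\U_m(\q))$. Choose a basis of it with the least possible sum of degrees in $s$. The leading coefficients of this basis are linearly independent, for otherwise one of the degrees could be lowered. Hence $\dim(C'\cap\U_m(\q))\ge\dim(C\cap\U_m(\q))$ for all $m$. By Lemma~\ref{growth}, $\trdeg C'\ge\trdeg C$.

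The derivation $\ad x-\partial_s$ kills $g_s(C)$ and so preserves $\tilde C$. It sends $cs^j+\dots$ to $[x,c]s^j+\dots$, where the dots denote terms of lower degree in $s$. Therefore $[x,C']\subset C'$.

If $x$ commutes with $C'$, then the algebra generated by $C'$ and $x$ is the required one. Otherwise, $\ad x$ is a nonzero locally nilpotent derivation of the domain $C'$. Let $C''$ be its kernel, and choose $q\in C'$ such that $p=[x,q]$ is a nonzero element of $C''$. Then $C'[p^{-1}]$ is a polynomial ring in $q$ over $C''[p^{-1}]$, so $\trdeg C''=\trdeg C'-1$. By Lemma~\ref{smash}, $x$ is transcendental over $C''$. Thus $C''$ and $x$ generate a commutative subalgebra that contains $\ut_0+Kx$ and has the same transcendence degree as $C'$.
\end{proof}

\end{document}
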